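\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\begin{center}
{\bf \Large A direct proof of the Pfaffian formulae for\\[4pt] coalescing and annihilating Brownian motions}
\vskip 12pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tribe and Zaboronski proved that coalescing, or annihilating, Brownian motions started from the maximal entrance law form a Pfaffian point process at each positive time. This note gives a short proof that uses no duality, no differential equation and no lattice approximation. The indicator that $n$ given intervals are all occupied is the Pfaffian of a random matrix built from neighbouring particles, and the Karlin--McGregor reflection moves the expectation inside this Pfaffian. Their large time asymptotic and their product moment formula also receive short proofs.
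\end{abstract}

\section{Introduction and summary of results} \label{s1}

Consider standard Brownian particles on $\R$ which move independently until two of them meet, when the pair either merges (coalescence) or disappears (annihilation). Under the maximal entrance law, recalled in section \ref{s2.3}, the starting points are dense in the line. The occupied positions at time $t>0$ are described by their $n$-point densities $\rho^{(n)}_t$, defined by
\[
E \Big[ \sum f(y_1,\ldots,y_n) \Big] = \int_{\R^n} f(x) \, \rho_t^{(n)}(x) \, dx \quad \mbox{for measurable $f \geq 0$,}
\]
where the sum is over $n$-tuples of distinct occupied positions. We use the versions that are continuous away from the diagonals.

Tribe and Zaboronski \cite{TZ} found these densities exactly. We reprove all three of their theorems, keeping their numbering. The first sharpens the two-sided bounds of \cite{MRTZ}. Write $\Delta(x) = \prod_{i<j}(x_j-x_i)$.

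\begin{Theorem} \label{T1}
Let $\phi(z) = z e^{-z^2/4}$ and let $J$ be the anti-symmetric matrix
\[
J_{ij} = \frac{(-1)^{i-1} \phi^{(i+j-2)}(0)}{(i-1)! \, (j-1)!}, \qquad 1 \leq i,j \leq 2n.
\]
Suppose $\epsilon_t \to 0$ as $t \to \infty$. For coalescing particles under the maximal entrance law,
\[
t^{\,n + n(2n-1)/2} \, \frac{\rho_t^{(2n)}(x)}{|\Delta(x)|} \to (4\pi)^{-n/2} \Pf(J) \quad \mbox{as $t \to \infty$,}
\]
uniformly over distinct $x_1,\ldots,x_{2n}$ with $|x_i| \leq \epsilon_t t^{1/2}$. For annihilating particles the limit is $(64\pi)^{-n/2} \Pf(J)$.
\end{Theorem}
The statement in \cite{TZ} has $(-1)^{j-1}$ in place of $(-1)^{i-1}$. This is a misprint: it replaces $J$ by $-J$, and would make the limit negative for $n=1$.

The main theorem, from which Theorem \ref{T1} follows, identifies the whole point process. A point process is \emph{Pfaffian} with the $2 \times 2$ matrix kernel $K$ if, for every $n$, its $n$-point density is the Pfaffian of the $2n \times 2n$ matrix with blocks $K(x_k,x_l)$.

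\begin{Theorem} \label{T2}
Let $F(x) = \pi^{-1/2} \int_x^{\infty} e^{-z^2/4} \, dz$ and
\[
K(x,y) = \begin{pmatrix}
-F''(y-x) & -F'(y-x) \\
F'(y-x) & \sgn(y-x) F(|y-x|)
\end{pmatrix},
\]
where $\sgn(0)=0$. At each $t>0$, coalescing particles under the maximal entrance law form a Pfaffian point process, with kernel $t^{-1/2} K(t^{-1/2}x, t^{-1/2}y)$. The same holds for annihilating particles, with the kernel multiplied by $\frac12$.
\end{Theorem}

The third result concerns finitely many annihilating particles.

\begin{Theorem} \label{T3}
Let $g$ be bounded and measurable. For annihilating particles started at $x_1 < \ldots < x_{2n}$, let $m_t^{(2n)}(x)$ be the expected product of $g$ over the particles alive at time $t$, an empty product being $1$. Then
\[
m_t^{(2n)}(x) = \Pf \big( m_t^{(2)}(x_i,x_j) : 1 \leq i<j \leq 2n \big).
\]
\end{Theorem}

Our proof of Theorem \ref{T2} does not pass through Theorem \ref{T3}. It works directly with the positions $X_1 \leq \ldots \leq X_r$ of finitely many coalescing particles, through the random anti-symmetric bilinear form
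\begin{equation} \label{Q}
Q(f,g) = \sum_{i=1}^{r} \big( f(X_i) g(X_{i-1}) - g(X_i) f(X_{i-1}) \big), \qquad X_0 = -\infty.
\end{equation}
In every configuration, the indicator that $n$ given intervals are all occupied equals $\Pf(M)$, for a matrix $M$ whose entries are constants plus values of $Q$ (Lemma \ref{pathwise}). Coalescence does not affect the mean of an anti-symmetric function of the particles, and this gives $E[\Pf(M)] = \Pf(E[M])$ (Lemma \ref{commute}). A Gaussian calculation then shows that $E[M]$ is a discretized form of $K$.

\subsection{Relation to earlier proofs} \label{s1.1}

The proof in \cite{TZ} has three stages. Theorem \ref{T3} is obtained from uniqueness for a hierarchy of heat equations. The duality of the Brownian web turns it into a formula for empty intervals. That formula is then differentiated in the sense of distributions. Theorem \ref{T1} needs in addition an upper bound from \cite{MRTZ} and an expansion in symmetric polynomials.

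Garrod, Poplavskyi, Tribe and Zaboronski \cite{GPTZ} use duality and uniqueness for lattice systems, and reach Brownian particles by a diffusive limit. The classification of entrance laws in \cite{TZ26} builds on this. \'Sniady \cite{Sann} replaces the uniqueness argument by a sign-reversing involution, which gives a Pfaffian for the probability of complete annihilation. In \cite{Swalls} he deduces that the walls between basins of attraction are Pfaffian, and passes from walls to particles by duality. These papers cover many more models than we do. For Theorem \ref{T2}, each of these routes needs both a Pfaffian formula for an auxiliary system or hierarchy and a duality to transfer it. The proof below needs neither, and it uses no prior bound on the densities.

Its ingredients are classical. Lemma \ref{KM} is the reflection argument of Karlin and McGregor \cite{KM}, whose formula was applied to these densities in \cite{MRTZ} and \cite{DV}. Summing determinants to obtain a Pfaffian goes back to de Bruijn \cite{dB}, and was developed for non-intersecting paths by Stembridge \cite{St}. The closest precedent for (\ref{Q}) is \'Sniady's paper \cite{Sgaps}, where the laws of gaps are found by summing determinants over pairs of adjacent starting points. The constant shift in Lemma \ref{pathwise} resembles the one in Warren's determinant for coalescing particles \cite{Wa}. The contribution here is the pair of Lemmas \ref{commute} and \ref{pathwise}, which we have not seen elsewhere.

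\section{Brief review of the particle systems} \label{s2}

\subsection{Finite systems and thinning} \label{s2.1}

Fix $t>0$ and starting points $z_1 < \ldots < z_r$. Coalescing particles keep their labels when they merge, and $X_i$ denotes the position at time $t$ of the label started at $z_i$. Paths cannot cross, so $X_1 \leq \ldots \leq X_r$. A cluster moves as a Brownian motion whichever labels it carries, so the systems are \emph{consistent}: any subfamily of the labels is a coalescing system in its own right (see \cite{Ar}).

Mark some of the labels. The clusters carrying an odd number of marks form an annihilating system started from the marked points, because parities add when clusters merge. If the marks are decided by independent fair coins then, given the paths, the clusters at time $t$ have independent fair parities. Thus \emph{thinning}, which deletes each point independently with probability $\frac12$, turns a coalescing system at time $t$ into an annihilating system with thinned initial condition. This argument is from \cite{bAB}; see also \cite[section 2.1]{TZ}.

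\subsection{The reflection identity} \label{s2.2}

Let $Y_1,\ldots,Y_r$ be the positions at time $t$ of independent Brownian motions started at $z_1,\ldots,z_r$. A function is anti-symmetric if it changes sign whenever two arguments are exchanged.

\begin{Lemma}[Karlin and McGregor] \label{KM}
For distinct labels $i_1,\ldots,i_s$ and any bounded, measurable, anti-symmetric $f$,
\[
E[ f(X_{i_1},\ldots,X_{i_s}) ] = E[ f(Y_{i_1},\ldots,Y_{i_s}) ].
\]
\end{Lemma}

\noindent\textbf{Proof.}
By consistency we may discard the other labels. Couple the two systems to agree until the first time $\tau$ at which two paths meet. On $\{\tau > t\}$ we have $f(X)=f(Y)$. On $\{\tau \leq t\}$ two coordinates of $X$ coincide, so $f(X)=0$. In the independent system, exchange after time $\tau$ the two paths that meet (the first such pair, in a fixed ordering). This leaves $\tau$ unchanged and, by the strong Markov property, preserves the law. It reverses the sign of $f(Y)$ on $\{\tau \leq t\}$, so $E[f(Y); \tau \leq t]=0$. \eop

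\subsection{The maximal entrance laws} \label{s2.3}

Take finite sets increasing to a dense subset of $\R$. By consistency, the coalescing systems started from these sets can be realized together, and their sets of occupied positions at time $t$ increase. The maximal entrance law $P^C_{\infty}$ is the law of the union. We write $N_t(A)$ for the number of its points in $A$. The proof of Theorem \ref{T2} will show that the union is locally finite, with a law that does not depend on the sets chosen.

An interval misses the union exactly when it is empty in each finite system. The probability that given intervals are all empty is therefore the limit of the corresponding probabilities for the finite systems. This is the property that characterizes $P^C_{\infty}$ in \cite[section 2.3]{TZ}. As there, the annihilating entrance law $P^A_{\infty}$ is defined by thinning $P^C_{\infty}$.

\section{Proofs} \label{s3}

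\subsection{Facts about Pfaffians} \label{s3.1}

To a $2n \times 2n$ anti-symmetric matrix $A$ associate the two-form $\omega_A = \sum_{j<k} A_{jk} \, e_j \wedge e_k$, where $(e_j)$ is the standard basis of $\R^{2n}$. The Pfaffian is defined by the exterior power
\begin{equation} \label{defpf}
\omega_A^{\,n} = n! \, \Pf(A) \, e_1 \wedge \ldots \wedge e_{2n}.
\end{equation}
It is a signed sum, over the pairings of $\{1,\ldots,2n\}$, of products of entries. We use two standard rules (see \cite[section 2]{St}). The first is $\Pf(WAW^T) = \det(W) \Pf(A)$. By block elimination it gives, for invertible anti-symmetric $D$,
\begin{equation} \label{schur}
\Pf \begin{pmatrix} A & B \\ -B^T & D \end{pmatrix} = \Pf(A + B D^{-1} B^T) \, \Pf(D).
\end{equation}
The second is a case of expansion along a row. If either row $k$ or row $k+1$ of $A$ vanishes outside columns $k$ and $k+1$, then
\begin{equation} \label{peel}
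\Pf(A) = A_{k,k+1} \Pf(A'),
\end{equation}
where $A'$ is $A$ with these two rows and columns removed. The empty Pfaffian is $1$. Formula (\ref{peel}) also holds if the two rows agree outside columns $k$ and $k+1$, as one sees by subtracting one row and column from the other. In particular the matrix $S$ with entries $S_{ij} = \sgn(j-i)$ has $\Pf(S)=1$.

\subsection{Proof of Theorem \ref{T3}, the product moments} \label{s3.2}

Put $H(x,y) = \sgn(y-x) \, (g(x)g(y)-1)$ and $G(y) = \Pf( S_{ij} + H(y_i,y_j) )$ for $y \in \R^{2n}$. If $y_1 < \ldots < y_{2n}$ then the entries are $g(y_i) S_{ij} g(y_j)$, so $G(y) = \prod_i g(y_i)$. If $y_k = y_{k+1}$ then, by (\ref{peel}), both coordinates can be deleted without changing $G$. Hence, for coalescing particles started at $x_1 < \ldots < x_{2n}$, the value $G(X)$ is the product of $g$ over the clusters of odd size. By section \ref{s2.1}, $m_t^{(2n)}(x) = E[G(X)]$.

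The binomial expansion in (\ref{defpf}) writes $G(y)$ as a linear combination, with constant coefficients, of Pfaffians of principal submatrices of $(H(y_i,y_j))$. Each of these is anti-symmetric in the variables it contains. Lemma \ref{KM}, followed by independence in the sum over pairings, gives
\[
m_t^{(2n)}(x) = E[G(Y)] = \Pf \big( S_{ij} + E[H(Y_i,Y_j)] \big).
\]
The case $n=1$ identifies the entries above the diagonal as $m_t^{(2)}(x_i,x_j)$. \eop

\subsection{Proof of Theorem \ref{T2}, the kernel} \label{s3.3}

We begin with a finite coalescing system and the form $Q$ in (\ref{Q}), defined for bounded measurable functions on $[-\infty,\infty)$.

\begin{Lemma} \label{commute}
Let $M_{jk} = C_{jk} + Q(u_j,u_k)$, where $C$ is a constant anti-symmetric matrix and $u_1,\ldots,u_{2n}$ are bounded and measurable. Then $E[\Pf(M)] = \Pf(E[M])$.
\end{Lemma}

\noindent\textbf{Proof.}
Put $v_i = \sum_j u_j(X_i) \, e_j$, so that $\omega_M = \omega_C + \sum_{i=1}^r v_i \wedge v_{i-1}$. For any indices in $\{0,\ldots,r\}$,
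\begin{equation} \label{wedge}
E[ v_{i_1} \wedge \ldots \wedge v_{i_s} ] = E[v_{i_1}] \wedge \ldots \wedge E[v_{i_s}].
\end{equation}
Indeed, both sides vanish if an index is repeated, and the constant vector $v_0$ can be factored out. The remaining product is anti-symmetric in the particles it involves, so Lemma \ref{KM} allows us to make them independent. Expanding the power and applying (\ref{wedge}) to each term,
\[
E[\omega_M^{\,n}] = \Big( \omega_C + \sum_{i=1}^r E[v_i] \wedge E[v_{i-1}] \Big)^n = \big( E[\omega_M] \big)^n.
\]
By (\ref{defpf}) this is the claim. \eop

Write $\chi$ for an indicator, and let $h_a(x) = \chi(x \leq a)$. Since $X_{i-1} \leq X_i$, for $a<b$ we have
\begin{equation} \label{occupied}
Q(h_a,h_b) = - \sum_{i=1}^r \chi(X_{i-1} \leq a < X_i \leq b) = - \chi \big( \mbox{$(a,b]$ is occupied} \big).
\end{equation}

\begin{Lemma} \label{pathwise}
Let $I_k = (a_k,b_k]$, where $a_1 < b_1 \leq a_2 < \ldots \leq a_n < b_n$. Define $M$ as in Lemma \ref{commute}, with
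\[
u_{2k-1} = h_{b_k} - h_{a_k}, \qquad u_{2k} = h_{a_k}, \qquad C_{2k,2l} = \sgn(l-k),
\]
and all other entries of $C$ zero. Then $\Pf(M) = \chi( \mbox{$I_1,\ldots,I_n$ are all occupied} )$.
\end{Lemma}

\noindent\textbf{Proof.}
If $I_1$ is empty then $u_1(X_i)=0$ for all $i$, so the first row of $M$ vanishes and $\Pf(M)=0$. If $I_1$ is occupied then $Q(h_{a_1},h_c) = -1$ for every $c \geq b_1$, by (\ref{occupied}). Hence $M_{12}=1$ and $M_{2,2l-1} = M_{2,2l} = 0$ for $l \geq 2$. By (\ref{peel}) we may remove the first two rows and columns. This leaves the matrix for $I_2,\ldots,I_n$, and the lemma follows by induction. \eop

Together the two lemmas give, for every finite initial condition,
\begin{equation} \label{finite}
P[ \mbox{$I_1,\ldots,I_n$ are all occupied} ] = \Pf(E[M]).
\end{equation}
It remains to compute $E[M]$ and to shrink the intervals. Take $t=1$ for now.

\medskip
\noindent\textbf{The entries.}
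For $a,b \in \R$, let $U$ and $V$ be independent Gaussian variables with means $a$ and $b$ and variance $1$. With $z_0=-\infty$, we have $E[h_a(X_i)] = P[U>z_i]$ and $E[h_b(X_i)] = P[V>z_i]$. So (\ref{wedge}), with two factors, gives
\begin{align*}
E[Q(h_a,h_b)] &= \sum_{i=1}^r \big( P[U>z_i, \, V>z_{i-1}] - P[V>z_i, \, U>z_{i-1}] \big) \\
&= \sum_{i=1}^r \big( P[z_{i-1} < V \leq z_i < U] - P[z_{i-1} < U \leq z_i < V] \big) \\
&= P[ \mbox{$V \leq z_i < U$ for some $i$} ] - P[ \mbox{$U \leq z_i < V$ for some $i$} ].
\end{align*}
As the starting points increase to a dense set, this converges to
\[
P[V<U] - P[U<V] = F(b-a) - 1.
\]
The left side of (\ref{finite}) increases to the corresponding probability under $P^C_{\infty}$. By bilinearity of $Q$, this probability is therefore the Pfaffian of the matrix whose $(k,l)$ block is
\begin{equation} \label{blocks}
\begin{pmatrix}
- \int_{I_k} \int_{I_l} F''(y-x) \, dy \, dx & - \int_{I_k} F'(a_l - x) \, dx \\[6pt]
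\int_{I_l} F'(y-a_k) \, dy & F(a_l-a_k) - 1 + \sgn(l-k)
\end{pmatrix}.
\end{equation}
Since $F(z)+F(-z)=2$, the last entry equals $\sgn(a_l-a_k) F(|a_l-a_k|)$.

\medskip
\noindent\textbf{The densities.}
For each $k$, divide row and column $2k-1$ by the length $|I_k|$. As $F$ and its derivatives are bounded, (\ref{blocks}) gives
\begin{equation} \label{small}
P^C_{\infty}[ \mbox{$I_1,\ldots,I_n$ are all occupied} ] = \Big( \Pf \big( K(a_k,a_l) \big) + O \big( \max_k |I_k| \big) \Big) \prod_{k=1}^n |I_k|,
\end{equation}
with an implied constant depending only on $n$.

Now take disjoint bounded intervals $A_1,\ldots,A_n$ of the form $(a,b]$, listed from left to right, and cut each into $2^d$ equal pieces. As $d \to \infty$, the number of occupied pieces of $A_k$ increases to $N_1(A_k)$, whether or not this is finite. Sum (\ref{small}) over all choices of one piece from each $A_k$. Monotone convergence on the left and convergence of Riemann sums on the right give
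\[
E^C_{\infty} \Big[ \prod_{k=1}^n N_1(A_k) \Big] = \int_{A_1 \times \ldots \times A_n} \Pf \big( K(x_k,x_l) \big) \, dx.
\]
The case $n=1$ proves local finiteness. Such boxes determine a measure on $\{x_1 < \ldots < x_n\}$, so $\rho^{(n)}_1(x) = \Pf(K(x_k,x_l))$ there. The identity extends to all distinct $x_k$ by symmetry, since permuting the points permutes the rows and columns in pairs.

A dilation of a dense set is dense, so Brownian scaling gives
\begin{equation} \label{scaling}
\rho_t^{(n)}(x) = t^{-n/2} \rho_1^{(n)}(t^{-1/2} x).
\end{equation}
Thinning multiplies $\rho_t^{(n)}$ by $2^{-n}$. As $\Pf(\lambda A) = \lambda^n \Pf(A)$, we obtain both of the stated kernels. Their entries are integrable functions of $y-x$, so they also define bounded operators on $L^2(\R) \oplus L^2(\R)$, as the definition in \cite{TZ} requires. \eop

\subsection{Proof of Theorem \ref{T1}, the large time asymptotic} \label{s3.4}

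By (\ref{scaling}) and symmetry, the coalescing case amounts to
\begin{equation} \label{goal}
\frac{\rho_1^{(2n)}(y)}{\Delta(y)} \to (4\pi)^{-n/2} \Pf(J) \quad \mbox{as $y \to 0$ with $y_1 < \ldots < y_{2n}$.}
\end{equation}
Thinning then supplies the factor $4^{-n}$ for the annihilating case.

In the $4n \times 4n$ matrix of Theorem \ref{T2}, list the odd rows and columns first. This permutation has sign $(-1)^{n(2n-1)} = (-1)^n$. The matrix takes the block form in (\ref{schur}), with
\[
A_{ij} = -F''(y_j-y_i), \qquad B_{ij} = -F'(y_j-y_i), \qquad D_{ij} = S_{ij} F(|y_j-y_i|).
\]
Let $W$ be the lower triangular matrix that sends the values $(f(y_i))_i$ of a function to its divided differences $(f[y_1,\ldots,y_i])_i$. Its diagonal entries are $\prod_{k<i}(y_i-y_k)^{-1}$, so $\det(W) = 1/\Delta(y)$ and
\[
\frac{\rho_1^{(2n)}(y)}{\Delta(y)} = (-1)^n \Pf \begin{pmatrix} WAW^T & WB \\ -(WB)^T & D \end{pmatrix}.
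\]
For smooth $f$, the divided difference $f[y_1,\ldots,y_i]$ is the average of $f^{(i-1)}/(i-1)!$ against a probability measure on $[y_1,y_i]$ that does not depend on $f$ (the Hermite--Genocchi formula, see \cite{dBoor}). Since $F'' = (4\pi)^{-1/2} \phi$ and $F(0)=1$, it follows that as $y \to 0$
\[
WAW^T \to -(4\pi)^{-1/2} J, \qquad WB \to \beta \, \mathbf{1}^T, \qquad D \to S.
\]
Here $\mathbf{1}$ is the column of ones and $\beta_i = (-1)^i F^{(i)}(0)/(i-1)!$. We have $\Pf(S)=1$, and $\mathbf{1}^T S^{-1} \mathbf{1} = 0$ because $S^{-1}$ is anti-symmetric. So by (\ref{schur}) the limit is $(-1)^n \Pf( -(4\pi)^{-1/2} J )$, which proves (\ref{goal}). \eop

\noindent\textbf{Remark.}
The constant can be evaluated. The entry $J_{ij}$ is the coefficient of $x^{i-1} y^{j-1}$ in
\[
\phi(y-x) = e^{-x^2/4} \, e^{-y^2/4} \, (y-x) e^{xy/2}.
\]
Multiplication by $e^{-x^2/4}$ acts on Taylor coefficients by a triangular matrix with unit diagonal, so the first two factors do not affect the Pfaffian. The coefficient matrix of $(y-x)e^{xy/2}$ is tridiagonal, with entry $1/(2^k k!)$ in position $(k+1,k+2)$. By (\ref{peel}),
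\[
\Pf(J) = \prod_{k=0}^{n-1} \frac{1}{4^k \, (2k)!}.
\]
In particular the limits in Theorem \ref{T1} are strictly positive.

\end{document}
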